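# Computational Models of Quasi-metric Spaces and Memory in the Choquet Game

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, the computational models of $T_1$ quasi-metric spaces are compared with those given by formal balls. It is proved that formal balls suffice for spaces with a $\sigma$-point-finite base: such a space has a computational model if and only if it admits a quasi-metric which is complete in the sense of formal balls.

Next, it is shown that they do not suffice in general. We construct, in ZFC, a zero-dimensional Hausdorff quasi-metric space which has a computational model, but on which the second player cannot win the strong Choquet game by recalling a bounded number of her opponent's moves, even with the help of countably many internal states. This answers a question of Dorais and Mummert for strategies based on the opponent's moves. Finally, on Hausdorff spaces, the last move of each of the two players is shown always to be enough.

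## Introduction

In this paper, we study the maximal point space problem for quasi-metric spaces. It asks which of them have a computational model, that is, are homeomorphic to the space of maximal elements of a continuous dcpo.

For metrizable spaces the answer is known. Edalat and Heckmann [8] showed that the formal balls of a complete metric space form a model. Martin [13] showed that on any space with a model, the player NONEMPTY has a winning strategy in the strong Choquet game. By Choquet's theorem [5], a metrizable space with this property is completely metrizable. Hence a metrizable space which has a model has one made of formal balls.

Ali-Akbari, Honari, Pourmahdian and Rezaii [1] extended the formal ball construction to quasi-metric spaces satisfying various completeness conditions. Ali-Akbari and Pourmahdian [2] took it as their starting point for modelling hyperspaces, and asked for a theory which starts instead from an arbitrary computational model of a quasi-metric space. A basic question is therefore whether arbitrary models cover any more quasi-metric spaces than formal balls do.

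This question is tied to another. On a formal ball model, NONEMPTY wins using only the number of the round and her opponent's last move. The strategy obtained from a general model uses the whole history. Dorais and Mummert [7] asked whether a winning strategy in the Choquet game can always be replaced by one depending on finitely many previous moves. They proved that one move suffices for second countable $T_1$ spaces.

The earlier negative results concern a single move. Debs [6] found a space on which NONEMPTY wins the Banach–Mazur game by recalling two of her opponent's moves, but not by recalling one. Fleissner and Yengulalp [9] extended it to a space with a computational model and no stationary winning strategy. We know of no published example, for either game, in which two moves are shown not to suffice. For the Banach–Mazur game, ZFC cannot provide a regular one: Brian, Dow, Milovich and Yengulalp [4] proved that, under $\mathrm{GCH}+\square$, two moves suffice on every regular space on which NONEMPTY wins.

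Our main result settles both questions, with no additional set-theoretic hypothesis.

**Main Theorem.** *There is a zero-dimensional Hausdorff quasi-metric space $X$ such that:*

1. *$X$ has a computational model, so NONEMPTY has a winning strategy in the strong Choquet game on $X$.*
2. *For no $k$ does she have a winning strategy which depends only on the last $k$ moves of her opponent and on a memory with countably many states.*

It follows that $X$ admits no Yoneda-complete quasi-metric, and more generally no quasi-metric whose formal balls are complete (Corollary 4.3). It also follows that the theorem of [4] has no analogue for the strong game.

Two positive results mark the limits of this theorem. In Section 2, we show that formal balls do account for all spaces with a model and a $\sigma$-point-finite base. This includes the metrizable and the second countable cases. The space $X$ and its model are constructed in Section 3, and part (2) is proved in Section 4. In Section 5, we show that if NONEMPTY may also look at her own last move, then two moves always suffice on Hausdorff spaces.

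## 1. Preliminaries

We refer to [11] for domain theory. A *computational model* of a $T_1$ space $X$ is a continuous dcpo whose maximal elements, with the relative Scott topology, form a space homeomorphic to $X$.

All quasi-metrics in this paper are $T_1$, that is, $d(x,y)=0$ if and only if $x=y$. The topology is generated by the balls $B(x,r)=\{y: d(x,y)<r\}$.

Suppose that ${\le_0}\supseteq{\le_1}\supseteq\cdots$ are preorders on a set whose intersection is equality. Then
$$d(x,y)=\inf\big(\{2\}\cup\{2^{-n}: x\le_n y\}\big) \tag{1}$$
is a quasi-metric. The sets $\{y:x\le_n y\}$ are open and form a neighbourhood base at $x$.

The space of *formal balls* of $(X,d)$ is $\mathbf BX=X\times[0,\infty)$, with
$$(x,r)\sqsubseteq(y,s)\iff d(x,y)\le r-s,\qquad (x,r)\prec(y,s)\iff d(x,y)<r-s .$$
A nonempty subset is *$\prec$-directed* if any two of its elements, not necessarily distinct, have a common $\prec$-successor in it.

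**Definition 1.1.** A quasi-metric $d$ is *ball-complete* if every $\prec$-directed subset of $\mathbf BX$ has an upper bound in $(\mathbf BX,\sqsubseteq)$.

In round $n$ of the *strong Choquet game* on $X$, EMPTY plays a pair $(x_n,U_n)$, where $U_n$ is open and $x_n\in U_n\subseteq V_{n-1}$. Here $V_{-1}=X$. NONEMPTY replies with an open set $V_n$ such that $x_n\in V_n\subseteq U_n$. She wins if $\bigcap_nU_n\ne\emptyset$. The space is *Choquet-complete* if she has a winning strategy.

**Fact 1.2.**

1. If $d$ is ball-complete, then the round ideal completion of $(\mathbf BX,\prec)$ is a computational model of $X$.
2. Every sequentially Yoneda-complete $T_1$ quasi-metric, and in particular every Smyth-complete one, is ball-complete.
3. Every space with a computational model is Choquet-complete.

*Proof.* For (1), see [1] and [12, Theorem 2.3]. Part (2) holds because $\mathbf BX$ is then a dcpo [1]. For (3), see [13]. ∎

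**Definition 1.3.** A strategy of NONEMPTY has *bounded recall* if there are an integer $k\ge1$, a countable set of states and an initial state with the following property. In each round, her reply and her next state are functions of her current state and the last $k$ moves of EMPTY (all his moves, if there are fewer than $k$).

This includes the *$k$-tactics*, which have only one state, and the *Markov strategies*, for which $k=1$ and the state is the number of the round.

For $g,h\in\omega^\omega$, write $g\le^*h$ if $g(i)\le h(i)$ for all but finitely many $i$. The least size $\mathfrak b$ of a $\le^*$-unbounded family is a regular uncountable cardinal, and there is a $\le^*$-increasing unbounded sequence of length $\mathfrak b$. We identify $n\in\omega$ with $\{0,\dots,n-1\}$.

## 2. Formal balls and the Choquet game

We first show that formal ball models need very little memory.

**Proposition 2.1.** *Let $(Y,d)$ be ball-complete, and let $X$ be a retract of a $G_\delta$ subspace of $Y$. Then NONEMPTY has a winning Markov strategy on $X$.*

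*Proof.* Let $G=\bigcap_nG_n$, with each $G_n$ open in $Y$, and let $\rho:G\to X$ be a retraction. Given $(x_n,U_n)$, choose $0<\epsilon_n\le2^{-n}$ such that
$$B(x_n,3\epsilon_n)\subseteq G_0\cap\dots\cap G_n\quad\text{and}\quad B(x_n,3\epsilon_n)\cap G\subseteq\rho^{-1}(U_n).$$
Reply with $B(x_n,\epsilon_n)\cap X$.

In any resulting play, $d(x_n,x_m)<\epsilon_n$ for $n<m$. Choose $n_0<n_1<\cdots$ with $2\epsilon_{n_{i+1}}\le\epsilon_{n_i}$. The formal balls $(x_{n_i},2\epsilon_{n_i})$ form a $\prec$-chain, so they have an upper bound, with centre $y$ say. Then $y\in B(x_{n_i},3\epsilon_{n_i})$ for all $i$. Hence $y\in G$ and $\rho(y)\in\bigcap_nU_n$. ∎

The next theorem gives a converse of Fact 1.2(1). The equivalence of (1) and (2) is due to Martin [13] for metrizable spaces, and to Mummert and Stephan [14] for second countable spaces. The device of following a least witness until it stabilizes is familiar from the theory of bases of countable order.

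**Theorem 2.2.** *For a $T_1$ space $X$ with a $\sigma$-point-finite base, the following are equivalent.*

1. *$X$ has a computational model.*
2. *$X$ is Choquet-complete.*
3. *The topology of $X$ is induced by a ball-complete quasi-metric.*

*Proof.* By Fact 1.2, it suffices to show that (2) implies (3). Let $\sigma$ be a winning strategy. Let $\mathcal B=\bigcup_n\mathcal B_n$ be a base, where the families $\mathcal B_0\subseteq\mathcal B_1\subseteq\cdots$ are point-finite. Fix a well-ordering of $\mathcal B$.

We define *records* $h=(A_1,B_1,\dots,A_r,B_r)$, with entries in $\mathcal B$, by recursion on $r$. To each record we attach a finite play $t(h)$ following $\sigma$, whose last reply contains the set $B(h)=B_r$.

The empty sequence is a record, with the empty play and $B(\emptyset)=X$. If $h$ is a record, then $h^\frown(A,B)$ is a record provided that, for some $x\in B(h)\cap A$, the reply of $\sigma$ to $t(h)$ followed by $(x,B(h)\cap A)$ contains $B$. We fix one such $x$ to define the attached play. Note that $B\subseteq B(h)\cap A$.

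Every $x\in B(h)\cap A$ lies in some $B$ for which $h^\frown(A,B)$ is a record. Let $w(h,A,x)$ be the first such $B$. Put $x\le_ny$ if the following hold.

- (i) Every member of $\mathcal B_n$ containing $x$ contains $y$.
- (ii) $w(h,A,y)\le w(h,A,x)$ whenever $h$ is a record with at most $n$ pairs, all entries of $h$ and the set $A$ belong to $\mathcal B_n$, and $x\in B(h)\cap A$.

These are decreasing preorders, and their intersection is equality. For fixed $x$ and $n$, only finitely many pairs $(h,A)$ occur in (ii), since all the sets involved contain $x$. The inequality in (ii) holds for every $y\in w(h,A,x)$. So $\{y:x\le_ny\}$ is a neighbourhood of $x$. Together with (i), this shows that the quasi-metric $d$ given by formula (1) induces the topology of $X$.

Let $D\subseteq\mathbf BX$ be $\prec$-directed. After subtracting a constant from all radii, we may assume that their infimum is $0$. They are all still positive. For each $n$, the centres are $\le_n$-increasing along a final part of $D$. Let $\mathcal F$ be the family of members of $\mathcal B$ which contain the centres of some final part of $D$.

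Suppose that $h$ is a record with $B(h)\in\mathcal F\cup\{X\}$, and that $A\in\mathcal F$. By (ii), $w(h,A,x)$ is non-increasing along a final part of $D$. Hence it is eventually constant, and its eventual value $w(h,A)$ belongs to $\mathcal F$.

Thus any sequence $A_1,A_2,\dots$ in $\mathcal F$ can be completed to a sequence $(A_1,B_1,A_2,B_2,\dots)$ whose initial segments of even length are records. This gives an infinite play following $\sigma$, so $\bigcap_iA_i\neq\emptyset$. By point-finiteness, each $\mathcal F\cap\mathcal B_n$ is finite. Hence $\mathcal F$ is countable, and there is a point $z\in\bigcap\mathcal F$.

We claim that $d(x,z)\le r$ for all $(x,r)\in D$. We may assume $r\le2$. Let $n$ be least with $2^{-n}<r$. Then $x\le_ny$ for the centre $y$ of every $\prec$-successor of $(x,r)$. So every member of $\mathcal B_n$ containing $x$ belongs to $\mathcal F$, and contains $z$. For $(h,A)$ as in (ii), we have $z\in w(h,A)$, and therefore
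$$w(h,A,z)\le w(h,A)\le w(h,A,x).$$
So $x\le_nz$, which proves the claim. Hence $(z,0)$ is an upper bound of $D$. ∎

In particular, the second countable spaces with a computational model are exactly the second countable ball-complete quasi-metric spaces.

For general quasi-metric spaces, (2) does not imply (1).

**Example 2.3.** Let $T$ be the tree of all sequences of natural numbers of countable ordinal length. Put $s\le_nt$ if $t=s$ or $t$ extends $s^\frown i$ for some $i\ge n$, and use formula (1). NONEMPTY wins by playing basic neighbourhoods, since the union of EMPTY's points lies in all of them.

Suppose that $T$ is the maximal point space of a continuous dcpo. List the finite subsets of $\omega_1$ as $(F_\xi)_{\xi<\omega_1}$, with $F_\xi\subseteq\xi$. Recursively choose increasing nodes $s_\xi$, taking unions at limits, and elements $p_\xi\ll s_\xi$ such that:

- $p_\zeta\ll p_\xi$ for $\zeta\in F_\xi$;
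- every node way above $p_\xi$ extends $s_\xi$;
- $s_{\xi+1}$ properly extends $s_\xi$, and all extensions of $s_{\xi+1}$ are way above $p_\xi$.

The $p_\xi$ form a directed set. A maximal element above its supremum would extend every $s_\xi$, which is impossible. So $T$ has no computational model.

The Main Theorem will show that (1) does not imply (3) either.

## 3. The space $X$ and its computational model

Put $\theta=\mathfrak b$. Fix a $\le^*$-increasing unbounded sequence $(g_\xi)_{\xi<\theta}$ in $\omega^\omega$ such that $g_\xi(i)>i$ for all $\xi$ and $i$.

An infinite set $a\subseteq\omega$ *escapes* $g$ if, for infinitely many $i\in a$, the next element of $a$ after $i$ is greater than $g(i)$. If $a$ escapes $g_\eta$ and $\xi\le\eta$, then $a$ escapes $g_\xi$.

Put $\lambda_{-1}=2^\theta$ and $\lambda_j=\lambda_{j-1}^+$ for $j\in\omega$. By Hausdorff's formula, $\lambda_j^\theta=\lambda_j$ for all $j\ge-1$.

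For each ordinal $\gamma<\sup_j\lambda_j$ of cofinality $\theta$, fix a strictly increasing cofinal map $e_\gamma:\theta\to\gamma$. For $\beta<\gamma$, put
$$\pi(\beta,\gamma)=\min\{\xi<\theta:\beta\le e_\gamma(\xi)\}.$$
This is non-decreasing in $\beta$.

**Definition 3.1.** Let $X$ be the set of pairs $x=(a_x,f_x)$ such that $a_x\subseteq\omega$, $f_x\in\prod_{j\in\omega}\lambda_j$, and $f_x(j)$ has cofinality $\theta$ for every $j\in a_x$.

A point $x$ is *finite* or *infinite* according as $a_x$ is. Let $X_0$ be the set of finite points. For $x\in X_0$, let $\ell(x)$ be the least $n$ with $a_x\subseteq n$. Write $x=_ny$ if $a_x\cap n=a_y\cap n$ and $f_x|n=f_y|n$.

Put $x\le y$ if either $x=y$, or $x$ is finite and the following hold.

- (O1) $x=_{\ell(x)}y$.
- (O2) $f_x(j)\le f_y(j)$ for all $j$, with strict inequality for $j\in a_y\setminus a_x$.
- (O3) If $y$ is infinite, then $a_y$ escapes $g_{\pi(f_x(j),f_y(j))}$ for all but finitely many $j\in a_y$.

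Conditions (O1) and (O2) resemble the order of Hechler forcing. The role of (O3) is as follows. A point $x$ commits NONEMPTY to escaping certain functions. She learns which ones only after EMPTY has moved to a higher point, and the value $f_x(j)$ needed to identify them has been overwritten in that point.

**Lemma 3.2.** *The relation $\le$ is a partial order.*

*Proof.* If $x\le y$, then $a_x\subseteq a_y$ and $f_x\le f_y$ pointwise. This gives antisymmetry.

Let $x\le y\le z$ be distinct, so that $x$ and $y$ are finite. Since $\ell(x)\le\ell(y)$, condition (O1) holds for $x,z$. An element of $a_z\setminus a_x$ lies in $a_y\setminus a_x$ or in $a_z\setminus a_y$, which gives (O2). For $j\in a_z\setminus a_y$ we have $\pi(f_x(j),f_z(j))\le\pi(f_y(j),f_z(j))$. So (O3) for $y,z$ implies (O3) for $x,z$. ∎

Put
$$N_n(x)=\{y\in X: x\le y\text{ and }x=_ny\}.$$
The relations $y\in N_n(x)$ are decreasing preorders whose intersection is equality. We give $X$ the quasi-metric defined from them by formula (1). The infinite points are isolated.

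**Proposition 3.3.** *Each $N_n(x)$ is closed. Hence $X$ is zero-dimensional and Hausdorff.*

*Proof.* Let $y\notin N_n(x)$. We may assume that $y$ is finite. If $x$ is infinite, then $N_n(x)=\{x\}$, which is closed since $X$ is $T_1$.

If $x$ is finite, then one of $x=_ny$, (O1) and (O2) fails, and the failure is witnessed at a single coordinate $j$. Every $z$ with $z=_{j+1}y$ fails the same condition. So $N_{j+1}(y)$ misses $N_n(x)$. ∎

Now we construct the model. As in [9] and [14], basic open sets are labelled with a finite amount of history.

**Definition 3.4.** A *token* is either an infinite point $y$, for which we put $N(y)=\{y\}$, or a triple $p=(x,m,S)$, for which we put $N(p)=N_m(x)$. In a triple, $x\in X_0$, $m\in\omega$, and $S$ is a finite subset of $X_0$ with greatest element $x$. We also require that
$$m>g_{\pi(f_s(j),f_x(j))}(\max a_x)\qquad\text{for all }s\in S\text{ and }j\in a_x\setminus a_s. \tag{2}$$

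For triples, put $(x,m,S)\lhd(x',m',S')$ if $N_{m'}(x')\subseteq N_m(x)$, $m<m'$ and $S\subseteq S'$. For a triple $p$ and an infinite point $y$, put $p\lhd y$ if $y\in N(p)$. Let $Q$ be the set of tokens, with the strict partial order $\lhd$.

Given $x$ and $S$, condition (2) holds for all large $m$. So the sets $N(p)$ form a base of $X$.

**Lemma 3.5.** *If $p_0\lhd p_1\lhd\cdots$ are triples, then $\bigcap_nN(p_n)\neq\emptyset$.*

*Proof.* Write $p_n=(x_n,m_n,S_n)$. Then $m_n\ge n$, and $x_r\in N_{m_n}(x_n)$ for $r\ge n$. So there is $y\in X$ with $y=_{m_n}x_n$ for all $n$.

Fix $n$. Conditions (O1) and (O2) are checked one coordinate at a time, and they hold for $x_n,x_r$ whenever $r\ge n$. Hence they hold for $x_n,y$.

It remains to check (O3) when $y$ is infinite. Let $j\in a_y\setminus a_{x_n}$ and $\xi=\pi(f_{x_n}(j),f_y(j))$. For all large $r$ we have $x_n\in S_r$, $j\in a_{x_r}$ and $f_{x_r}(j)=f_y(j)$. Put $i_r=\max a_{x_r}$. Then $i_r\in a_y$, by (O1) for $x_r,y$.

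Since $y=_{m_r}x_r$, the next element of $a_y$ after $i_r$ is at least $m_r$. By (2), $m_r>g_\xi(i_r)$. As $i_r\to\infty$, the set $a_y$ escapes $g_\xi$. Therefore $y\in N(p_n)$. ∎

**Theorem 3.6.** *The algebraic dcpo $\mathrm{Idl}(Q)$ of ideals of $Q$ is a computational model of $X$.*

*Proof.* For $y\in X$, put $I_y=\{p\in Q:y\in N(p)\}$. This is a nonempty lower set. If $y$ is infinite, then $y$ is its greatest element. If $y$ is finite, two members $(x,m,S)$ and $(x',m',S')$ have the upper bound $(y,m'',S\cup S'\cup\{y\})$ in $I_y$, for large $m''$. So $I_y$ is an ideal. Since $X$ is $T_1$, the inclusion $I_y\subseteq I_z$ implies $y=z$.

We show that every ideal $I$ is contained in some $I_y$. If $I$ has a greatest element $p$, any $y\in N(p)$ will do. Otherwise $I$ consists of triples, and each of its members begins an infinite $\lhd$-chain in $I$.

Let $(p_n)$ and $(p'_n)$ be two such chains. By Lemma 3.5, choose $y\in\bigcap_nN(p_n)$ and $y'\in\bigcap_nN(p'_n)$. Since $I$ is directed, $N(p_n)$ meets $N(p'_n)$, and so $y=_ny'$. This holds for all $n$, so $y=y'$. Hence one point $y$ serves all the chains, and $I\subseteq I_y$.

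Thus $y\mapsto I_y$ is a bijection from $X$ onto the set of maximal ideals. The basic Scott open set $\{I:p\in I\}$ has preimage $N(p)$. So this bijection is a homeomorphism. ∎

## 4. Strategies of bounded recall on $X$

EMPTY will repeat each of his points $k$ times. NONEMPTY then never sees more than two different points at once, and the rest of her information ranges over a countable set. The following proposition deals with this situation.

Its proof combines two classical ideas. The end-homogeneity argument of Erdős and Rado [15] makes her answer independent of the later of the two points. A pigeonhole argument, like that of Debs [6], then makes it independent of the earlier one.

**Proposition 4.1.** *Let $C$ be a countable set, $c_0\in C$, and $M:C\to\omega$ a function with $M(c_0)=0$. Let $F:C\times X_0\times X_0\to C$ be any function. Then there are $x_n\in X_0$ and $c_{n+1}\in C$, for $n\in\omega$, such that*
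$$c_{n+1}=F(c_n,x_n,x_{n+1}),\qquad x_{n+1}\in N_{M(c_n)}(x_n),$$
*and the sequence $(x_n)$ has no upper bound in $(X,\le)$.*

*Proof.* Let $o\in X_0$ be the point with $a_o=\emptyset$ and $f_o=0$.

**Step 1: a closure construction.** By recursion on $\xi<\theta$, we define functions $\chi_\xi\in\prod_j\lambda_j$ and sets $A^l_\xi\subseteq X_0$, for $l\in\omega$, with $|A^l_\xi|\le\lambda_{l-1}$. At stage $\xi$, put
$$E^l_\xi=\{o\}\cup\bigcup\{A^{l'}_\zeta:\ l'\le l,\ \zeta<\xi\}.$$
Then $|E^l_\xi|\le\lambda_{l-1}$. Since $\lambda_j$ is regular, we can choose $\chi_\xi(j)<\lambda_j$ greater than every $\chi_\zeta(j)$ with $\zeta<\xi$, and greater than every $f_x(j)$ with $x\in E^j_\xi$.

An *$(l,\xi)$-request* is a tuple $(a,\tau,B,c,c')$, where
$$a\subseteq l,\qquad \tau\in\prod_{j<l}\lambda_j,\qquad B\subseteq E^l_\xi\text{ with }|B|\le\theta,\qquad c,c'\in C.$$
A *solution* of it is a point $y\in X_0$ such that:

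- $a_y=a$ and $f_y|l=\tau$;
- $f_y(j)\ge\chi_\xi(j)$ for all $j\ge l$;
- $F(c,x,y)=c'$ for all $x\in B$.

There are at most $\lambda_{l-1}^\theta=\lambda_{l-1}$ such requests. Let $A^l_\xi$ consist of one solution of each $(l,\xi)$-request that has a solution. This completes the recursion.

Put $u(j)=\sup_{\xi<\theta}\chi_\xi(j)$. Then $u(j)<\lambda_j$, and $u(j)$ has cofinality $\theta$. By construction,
$$f_x(j)<\chi_\xi(j)<u(j)\qquad\text{whenever }x\in E^l_\xi\text{ and }j\ge l. \tag{3}$$

**Step 2: positions.** A *position* is a tuple $P=(a,l,c,(y_\xi)_{\xi<\theta})$ such that $a\subseteq l$, $c\in C$, $l\ge M(c)$, and for all $\xi$,
$$y_\xi\in\{o\}\cup A^l_\xi,\qquad a_{y_\xi}=a,\qquad f_{y_\xi}|l=u|l .$$
The *initial position* is $P_0=(\emptyset,0,c_0,(o)_{\xi<\theta})$.

Given a position $P$ and an integer $j\ge l$, we define a new position $P^\frown j=(a',l',c',(y'_\zeta)_{\zeta<\theta})$. Put
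$$a'=a\cup\{l,l+1,\dots,j\},\qquad y^*=(a',u)\in X_0 .$$
Since $C$ is countable and $\theta$ is regular and uncountable, there are $c'\in C$ and an unbounded set $S(P,j)\subseteq\theta$ such that
$$F(c,y_\xi,y^*)=c'\qquad\text{for all }\xi\in S(P,j).$$
Put $l'=\max\{M(c'),j+1\}$. For each $\zeta<\theta$, the tuple
$$\big(a',\ u|l',\ \{y_\xi:\xi\in S(P,j)\cap\zeta\},\ c,\ c'\big)$$
is an $(l',\zeta)$-request, and $y^*$ solves it. Hence it has a solution $y'_\zeta\in A^{l'}_\zeta$. This defines $P^\frown j$.

We claim that
$$F(c,y_\xi,y'_\zeta)=c'\quad\text{and}\quad y'_\zeta\in N_l(y_\xi)\qquad\text{for }\xi\in S(P,j)\cap\zeta. \tag{4}$$
The first assertion is part of the request. For the second, we have $y'_\zeta=_ly_\xi$ and $\ell(y_\xi)\le l$, which gives (O1). For $i\ge l$, the value $f_{y'_\zeta}(i)$ either equals $u(i)$ or is at least $\chi_\zeta(i)$. Since $y_\xi\in E^l_\zeta$, it is greater than $f_{y_\xi}(i)$, by (3). This gives (O2), and (O3) is vacuous.

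**Step 3: a set which does not escape.** For $j\in\omega$, consider the positions $P_0{}^\frown j_1{}^\frown\cdots{}^\frown j_n$ which are defined and have $j_n=j$. The position $P_0{}^\frown j$ is one of them. There are only finitely many, since necessarily $j_1<\dots<j_n$. Let $h(j)$ be the largest of their second components.

The sequence $(g_\xi)$ is unbounded, so there is $\eta<\theta$ such that
$$J=\{j:g_\eta(j)>h(j)\}$$
is infinite. Define positions $P_n=(a_n,l_n,c_n,(y^n_\xi)_{\xi<\theta})$ recursively, by choosing $j_{n+1}\in J$ with $j_{n+1}\ge l_n$ and putting $P_{n+1}=P_n{}^\frown j_{n+1}$. Let
$$a=\bigcup_na_n=\bigcup_n\{l_n,\dots,j_{n+1}\}.$$

If $i=j_n$ for some $n\ge1$, the next element of $a$ after $i$ is $l_n$, and $l_n\le h(j_n)<g_\eta(j_n)$. For every other $i\in a$, the next element is $i+1\le g_\eta(i)$. So $a$ does not escape $g_\eta$. Consequently,
$$a\text{ escapes no }g_\xi\text{ with }\xi\ge\eta. \tag{5}$$

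**Step 4: the sequence.** For each $j$, the ordinals $\chi_\xi(j)$ increase to $u(j)$. Since $\theta$ has uncountable cofinality, there is $\xi^*<\theta$ such that
$$\chi_{\xi^*}(j)>e_{u(j)}(\eta)\qquad\text{for all }j.$$
Choose $\xi^*\le\xi_0<\xi_1<\cdots$ with $\xi_n\in S(P_n,j_{n+1})$, and put $x_n=y^n_{\xi_n}$. By (4),
$$F(c_n,x_n,x_{n+1})=c_{n+1}\quad\text{and}\quad x_{n+1}\in N_{l_n}(x_n)\subseteq N_{M(c_n)}(x_n).$$

Suppose that $z$ is an upper bound of all the $x_n$. For $n\ge1$ we have $\ell(x_n)=j_n+1\le l_n$. So (O1) gives $z=(a,u)$.

The point $x_1$ solves an $(l_1,\xi_1)$-request and belongs to $E^{l_1}_{\xi_1+1}$. So, by (3), for every $j\ge l_1$,
$$e_{u(j)}(\eta)<\chi_{\xi_1}(j)\le f_{x_1}(j)<u(j).$$
Hence $\pi(f_{x_1}(j),u(j))>\eta$ for all $j\ge l_1$. By (5), condition (O3) fails for $x_1,z$. This contradicts $x_1\le z$. ∎

**Theorem 4.2.** *NONEMPTY has no winning strategy of bounded recall in the strong Choquet game on $X$.*

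*Proof.* Consider a strategy which recalls $k$ moves and has a countable set $\Sigma$ of states. We divide the play into *phases* of $k$ rounds each.

A phase is determined by a point $x\in X_0$ and an initial index $m_1$. In its $i$-th round, EMPTY plays $(x,N_{m_i}(x))$. After NONEMPTY replies with $V$, we let $m_{i+1}$ be the least $m\ge m_i$ such that $N_m(x)\subseteq V$. The *summary* of the phase is the tuple
$$c=(q,m_1,\dots,m_{k+1})\in\Sigma\times\omega^{k+1},$$
where $q$ is her state at the end of the phase. Put $M(c)=m_{k+1}$.

Let $C$ consist of $\Sigma\times\omega^{k+1}$ and one further symbol $c_0$, with $M(c_0)=0$.

Suppose that a phase at $x'$ with summary $c$ is followed by a phase at $x$ with initial index $M(c)$. The last $k$ moves of EMPTY before the second phase, and the state of NONEMPTY, are determined by $c$ and $x'$. So the summary of the second phase is a function of $(c,x',x)$. Call it $F(c,x',x)$.

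Let $F(c_0,x',x)$ be the summary of an opening phase at $x$ with initial index $0$. On triples which do not arise in any play, define $F$ arbitrarily.

Take $(x_n)$ and $(c_n)$ from Proposition 4.1. Let EMPTY play phases at $x_1,x_2,\dots$, where the phase at $x_{n+1}$ has initial index $M(c_n)$. By induction, the phase at $x_n$ has summary $c_n$. The play is legal, because
$$N_{M(c_n)}(x_{n+1})\subseteq N_{M(c_n)}(x_n),$$
and, for $n\ge1$, the latter set is contained in the last reply of the phase at $x_n$.

A point belonging to all of EMPTY's sets would be an upper bound of $(x_n)$. There is no such point, so NONEMPTY loses. ∎

Proposition 3.3, Theorem 3.6, Fact 1.2(3) and Theorem 4.2 together prove the Main Theorem. By Proposition 2.1 and Fact 1.2(2), we also obtain the following.

**Corollary 4.3.** *The quasi-metric space $X$ has a computational model, but it is not homeomorphic to a retract of a $G_\delta$ subspace of any ball-complete quasi-metric space. In particular, its topology is not induced by any sequentially Yoneda-complete quasi-metric.* ∎

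## 5. The opponent's moves vs. the moves of both players

In Definition 1.3, NONEMPTY does not see her own earlier replies. This restriction cannot be dropped, since an open set can encode a whole history.

For the Banach–Mazur game, Debs [6] and Galvin and Telgársky [10] proved that the last move of each player suffices. As remarked in [3], their theorem does not apply to the strong game. We adapt the coding idea to it.

**Theorem 5.1.** *On a Choquet-complete Hausdorff space, NONEMPTY has a winning strategy in which $V_n$ depends only on $V_{n-1}$ and $(x_n,U_n)$.*

*Proof.* Let $\sigma$ be a winning strategy. For an open set $V$, let $o(V)$ be the number of open subsets of $V$. Fix a well-ordering of the open sets, and let $\widehat V$ be the first open set $W\supseteq V$ with $o(W)=o(V)$.

Let $W$ be open with $\kappa=o(W)$ infinite. Consider the nonempty finite plays $t$ which follow $\sigma$ and take place inside $W$. There are at most $\kappa$ of them, since $|W|\le\kappa$. Write $x(t)$ for the last point of $t$ and $V(t)$ for its last reply.

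Call $t$ *rich* if $x(t)$ has $\kappa$ open neighbourhoods inside $V(t)$. By transfinite recursion, assign to the rich plays pairwise distinct open sets $c_W(t)$ with $x(t)\in c_W(t)\subseteq V(t)$.

Given $V=V_{n-1}$ and $(x,U)=(x_n,U_n)$, NONEMPTY uses the first of these rules that applies.

1. If $\{x\}$ is open, she plays $\{x\}$.
2. If $x$ has an open neighbourhood $V'\subseteq U$ with $o(V')<o(V)$, she plays one.
3. Otherwise $o(V)$ is infinite, and she puts $W=\widehat V$. If $V=c_W(t)$ for some $t$, let $t_n$ be $t$ followed by $(x,U)$ and the reply of $\sigma$. If not, let $t_n$ be the one-round play following $\sigma$ which begins with $(x,U)$. She plays $c_W(t_n)$ if $t_n$ is rich, and $V(t_n)$ otherwise.

If rule 1 is ever used, she wins. Suppose it is not. The cardinals $o(V_n)$ are non-increasing, so they are eventually equal to some $\kappa$. From then on the sets $\widehat V_n$ are non-increasing in the well-ordering, so they are eventually equal to some $W$. For large $n$, therefore, rule 3 is used with this $W$, and every open neighbourhood of $x_n$ inside $U_n$ has $\kappa$ open subsets.

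Suppose that $t_n$ is not rich for some such $n$. We claim that $x_m=x_n$ for all $m>n$. If not, choose disjoint open sets $O$ and $O'$ with $x_n\in O\subseteq V(t_n)$ and $x_m\in O'\subseteq U_m$. The sets $O\cup O''$, for open $O''\subseteq O'$, are $\kappa$ neighbourhoods of $x_n$ inside $V(t_n)$, a contradiction. So $x_n$ lies in every $U_m$, and she wins.

Otherwise $t_n$ is rich for all large $n$, and then $t_{n+1}$ extends $t_n$. The union of these plays follows $\sigma$ and contains all but finitely many of the moves $(x_n,U_n)$. Hence $\bigcap_nU_n\neq\emptyset$. ∎

Thus, for Hausdorff spaces, the question of Dorais and Mummert is answered under both of its readings. Two moves suffice if one of them is NONEMPTY's own, and no bounded number of her opponent's moves suffices in general.

## 6. Future Work

For spaces with a $\sigma$-point-finite base, Choquet-completeness, the existence of a computational model, and ball-complete quasi-metrizability were shown to coincide. For general quasi-metric spaces, Example 2.3 and Corollary 4.3 show that all three are different. We have not characterized the spaces which admit a ball-complete quasi-metric. By Proposition 2.1, a winning Markov strategy is necessary, and one may ask whether it is sufficient for quasi-metrizable spaces. Corollary 4.3 also shows that a theory of hyperspaces based on arbitrary models, as proposed in [2], cannot be obtained by first passing to a complete quasi-metric.

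The space $X$ defeats every $k$ at once. It remains open whether ZFC provides, for each $k\ge2$, a space on which NONEMPTY has a winning $(k+1)$-tactic but no winning $k$-tactic in the strong Choquet game. This is the analogue for that game of a conjecture of Telgársky [16]. Our space is also large, and we do not know whether there is a ZFC example of cardinality at most $2^{\aleph_0}$.
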